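\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dsl}{\partial\!\!\!/}

\begin{document}
\title{Why is there a quark condensate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shuryak argued, from simulations of the instanton liquid and of the lattice vacuum, that tunneling alone gives light quarks their condensate, their masses and their bound states. We prove the first step of this picture in both settings. In the random instanton liquid the chirality-flipping part of the quark propagator survives the chiral limit, and the mean-field gap equation holds as an exact inequality. In quenched $SU(N)$ lattice gauge theory with overlap quarks, the condensate is at least $e^{-C\beta}$ in lattice units at every sufficiently weak coupling, even in the deconfined phase. We also prove that the overlap operator is local on average at weak coupling, with no admissibility condition. The nucleon mass, sea quarks and the continuum limit are not covered.
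\end{abstract}

\section{Various arguments for the condensate}

In ``Why is a nucleon bound?''\ \cite{Sh}, Shuryak proposed that light hadrons owe little to confinement. Instantons create a condensate, the condensate makes quarks massive, and the same forces bind them. His main evidence came from two quenched simulations, one of a random instanton liquid \cite{SSV} and one on the lattice \cite{CGHN}. Everything rests on the first step, for which four kinds of argument are available.

The first is the {\it gap equation} of Nambu and Jona-Lasinio, derived for instantons by Diakonov and Petrov and by Pobylitsa \cite{DP}. It underlies current calculations of the nucleon \cite{LZ}, but it is a mean-field approximation.

The second is {\it simulation}. Random instantons produce many small Dirac eigenvalues \cite{SV,ST}, and so does the quenched lattice vacuum, even above the deconfinement temperature \cite{EHKN,Ko}. The limits of large volume and small mass have to be extrapolated.

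The third is {\it consistency}, as in Casher's argument and in anomaly matching \cite{Ca}. It assumes confinement, whose role is the point at issue.

The fourth is {\it rigorous}. Salmhofer and Seiler proved chiral symmetry breaking for dynamical staggered quarks at infinite gauge coupling \cite{SS}. There are also theorems for lattice four-fermion models, recently \cite{FG}. For Dirac operators in ergodic gauge fields the integrated density of states is known to exist \cite{BK}. We know of no proof of a condensate in the instanton liquid, or in four-dimensional non-abelian lattice gauge theory at weak coupling.

The lesson of this paper is that the ground state need not be solved. It is enough to compare a gauge field with the same field containing {\it one more tunneling event}. We begin with a picture of this comparison.

\section{Travelling twice through the same country}

In the Gamow-style tour of \cite{Sh}, a gauge field is a landscape and a quark is its surveyor. Let us give the surveyor two maps that differ by a single tunnel. On each he counts the places where he can rest forever, right-handed ones minus left-handed ones. The two counts differ by exactly one.

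He can also find the difference without leaving the tunnel. It is bounded by the geometric mean of two quantities: how much he lingers there on the first map, and how much on the second. This lingering is the local condensate. If it vanished with the quark mass on both maps, the count could not change.

A quenched vacuum is an atlas that contains both maps, with comparable weights. So lingering must be common. The surveyor has not needed to ask whether the country has any confining strings.

\section{What can one learn from one tunnel?}

We now define the two ensembles and give this picture an exact form in each. The number of colors is $N\ge2$, the four-volume is $V$, and $0<m\le1$ is the quark mass.

\subsection*{The random instanton liquid}

Pseudoparticles of size $\rho$ are placed in a box in $\mathbb R^4$ by a Poisson process of density $n$. Each is an instanton or an anti-instanton with equal probability, and has a uniformly random color orientation. A pseudoparticle at the origin has the normalized zero mode
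\[
\psi(x)=\frac{\sqrt2\rho}{\pi}\frac{\gamma\cdot x\;\chi}{|x|(x^2+\rho^2)^{3/2}},\qquad
\dsl\psi=2\sqrt2\,\pi\rho\,w(x)\chi,\qquad
w(x)=\frac{3\rho^2}{2\pi^2|x|(x^2+\rho^2)^{5/2}} .
\]
Here $\chi$ is a unit spin-color vector of definite chirality. The average of $\chi\chi^\dagger$ over orientation and type is $1/(4N)$.

The function $w$ is a probability density and a positive mixture of Gaussians. Its Fourier transform is the usual form factor $F(p)$, so $0<F\le1$, and $F\sim6/(p\rho)^3$ at large $p$.

As usual \cite{SV}, quarks move in the zero-mode zone, with
\[
T_{ij}=\langle\psi_i|\dsl\psi_j\rangle,\qquad \mathcal G=(m+T)^{-1}.
\]
The matrix $T$ is anti-Hermitian and connects only opposite types. The part of $\mathcal G$ connecting equal types is therefore the positive matrix $m(m^2-T^2)^{-1}$. The chirality-flipping part of the averaged quark propagator is
\[
b(p)=\frac1V\Big\langle\sum_{ij}\mathcal G_{ij}\,\hat\psi_j(p)^\dagger\hat\psi_i(p)\Big\rangle\ge0 .
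\]
With $\int_p=\int d^4p/(2\pi)^4$, define
\[
\Sigma_1=\frac{\av{\Tr\mathcal G}}V,\qquad \Sigma_2=\int_p b,\qquad B=\int_pF^2b\le\Sigma_2 .
\]
Here $\Sigma_1$ is the condensate computed from the spectrum, and $\Sigma_2$ the condensate computed from the propagator at coincident points. They would agree if the zero modes were orthogonal.

Now add one pseudoparticle with zero mode $\psi$. By the Schur complement formula, its diagonal element in the enlarged system is
\begin{equation}\label{schur}
\frac1{m+R},\qquad R=\sum_{jk}\langle\dsl\psi|\psi_j\rangle\,\mathcal G_{jk}\,\langle\psi_k|\dsl\psi\rangle\ge0 ,
\end{equation}
where $\mathcal G$ belongs to the old system. A small propagator before the insertion thus forces a large one after it.

\subsection*{The lattice}

Take a four-dimensional torus with unit spacing and $SU(N)$ links. The weight is $\exp[-\beta\sum_p(1-\frac1N\operatorname{Re}\tr U_p)]$. Quarks may be periodic or antiperiodic; a seam can be moved by sign changes of the fields and plays no role below. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\tr$ for the trace at one site.

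Let $D_W$ be the Wilson--Dirac operator. The overlap operator $D$ and the quark propagator $S$ are \cite{Ne}
\begin{gather*}
H=\gamma_5(D_W-1),\qquad \epsilon=\operatorname{sgn}H,\qquad D=1+\gamma_5\epsilon,\\
D_m=(1-\tfrac m2)D+m,\qquad S=(1-\tfrac12D)D_m^{-1}.
\end{gather*}
Here $\|H\|\le8$. Moreover $H$ is almost surely invertible, because $\det H$ is analytic in the links and is nonzero at $U=1$.

Since $\gamma_5\epsilon$ is unitary, $S$ is normal, with eigenvalues $1/(m+i\lambda)$ for $\lambda\in\mathbb R\cup\{\infty\}$. The local condensate and its average are therefore
\begin{equation}\label{ward}
\sigma_x=\operatorname{Re}\tr S(x,x)=m\sum_y\|S(x,y)\|_2^2,\qquad \Sigma(m)=\av{\sigma_0}.
\end{equation}
The lattice index theorem \cite{Ne} gives the integer topological charge
\[
Q=-\tfrac12\Tr\epsilon=m\Tr\gamma_5S .
\]

\begin{lemma}\label{one}
Let $U$ and $U'$ be any two gauge fields with invertible $H$ and $H'$. Put $\tau_x=\sigma_x+Nm$, and similarly for $U'$. Then
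\begin{equation}\label{key}
|Q'-Q|\le\sum_{x,y}\|(\epsilon'-\epsilon)(x,y)\|\,\sqrt{\tau'_x\tau_y}.
\end{equation}
\end{lemma}

\begin{proof}
We have $D_m^{-1}=\frac12+(1-\frac m2)S$ and $\gamma_5D_m\gamma_5=D_m^\dagger$. The resolvent identity gives
\[
Q'-Q=-m\Tr\big[(D_m'^{\dagger})^{-1}(\epsilon'-\epsilon)D_m^{-1}\big].
\]
Insert site projectors on both sides of $\epsilon'-\epsilon$ and apply the Cauchy--Schwarz inequality to each term. It remains to note that $D_m$ is normal and that
\[
m\tr(D_m^\dagger D_m)^{-1}(x,x)=Nm+(1-\tfrac{m^2}4)\sigma_x\le\tau_x. \qedhere
\]
\end{proof}

No inverse power of $m$ appears in (\ref{key}). To use it we need a local move that changes $Q$, and we need $\epsilon$ to respond locally to that move.

\section{The instanton story, with proofs}

We give the conclusions first.

\begin{theorem}[instanton liquid]\label{liq}
Let $\kappa=2\pi^2\rho^2/N$. For all $n$, $V$ and $m$,
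\begin{equation}\label{gap}
\Sigma_1\,(m+\kappa B)\ge n,\qquad B\,(m+\kappa B)\ge c_\rho\,n\,e^{-\pi^2n\rho^4},
\end{equation}
where $c_\rho>0$ depends only on $\rho$. In particular, $B$ and $\Sigma_2$ stay bounded away from zero when $V\to\infty$ and then $m\to0$.
\end{theorem}

With $M(p)=\kappa\Sigma_1F(p)^2$, the first inequality reads
\[
\int_pM(p)\,b(p)\ \ge\ n-m\Sigma_1 .
\]
In the mean-field theory \cite{DP}, $M$ is the constituent mass and $b=4NM/(p^2+M^2)$. The gap equation of that theory is this relation with an equality sign at $m=0$. The inequality is exact for three colors.

It also implies
\[
\max(\Sigma_1,\Sigma_2)\ge\frac1{\pi\rho}\sqrt{\frac{nN}2}-\frac m{2\kappa}.
\]
For $N=3$, $n=1\,{\rm fm}^{-4}$ and $\rho=\frac13\,$fm, the leading term is $(208\ {\rm MeV})^3$. The customary estimate is about $(240\ {\rm MeV})^3$ \cite{SV}.

\begin{theorem}[lattice condensate]\label{lat}
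There are $\beta_0$, $C$ and an integer $\ell_0$, depending only on $N$, with the following property. For all $\beta\ge\beta_0$, all tori whose sides are multiples of $\ell_0$, and all $0<m\le1$,
\begin{equation}\label{main}
\Sigma(m)\ge e^{-C\beta}-Nm .
\end{equation}
More generally, for each $0<t\le1$ there is $c_t>0$ such that $\av{\sigma_0^t}\ge c_te^{-C\beta}-(Nm)^t$.
\end{theorem}

The main obstacle to proving Theorem \ref{lat} is locality. Hern\'andez, Jansen and L\"uscher \cite{HJL} proved that $\epsilon$ is local on {\it admissible} fields, those whose plaquettes are all close to $1$. Their bound gives
\begin{equation}\label{hjl}
\max_p\|1-U_p\|\le\tfrac1{60}\quad\Longrightarrow\quad H^2\ge\tfrac12 .
\end{equation}
In a large volume, however, typical fields are not admissible at any coupling. Golterman and Shamir \cite{GS} argued that locality survives because the low modes of $H$ are localized. We prove this in the fractional-moment form of Aizenman and Molchanov \cite{AM}. Write $G_z=(H-z)^{-1}$.

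\begin{theorem}[locality]\label{loc}
There are $0<s<1$ and $\mu,C>0$, depending only on $N$, such that for the same couplings and tori, and for all $|\operatorname{Re}z|\le\frac12$,
\[
\av{\|G_z(x,y)\|^s}\le Ce^{-\mu|x-y|},\qquad \av{\|\epsilon(x,y)\|}\le Ce^{-\mu|x-y|}.
\]
\end{theorem}

\subsection{Starting from the liquid}

\begin{proof}[Proof of Theorem \ref{liq}]
The Mecke formula \cite{LP} says that a Poisson process, seen from one of its points, is the same process with one independent point added. Hence (\ref{schur}) gives
\[
\Sigma_1=n\Big\langle\frac1{m+R}\Big\rangle,
\]
where the average includes the position, type and orientation of the added point.

Since $R\ge0$ for every position, we may enlarge the position integral to $\mathbb R^4$. The integral of $|\dsl\psi\rangle\langle\dsl\psi|$, averaged over type and orientation, is the Fourier multiplier $8\pi^2\rho^2F^2/(4N)=\kappa F^2$. Thus $\av R\le\kappa B$. Jensen's inequality now gives the first claim.

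Call a pseudoparticle isolated if no other center lies within distance $\rho$. Let $z_i$ be the centers. Since $F^4/p^2\ge c(1+p^2)^{-7}$, any coefficients $a_i$ satisfy
\[
\int_pF^2\Big|\sum_ia_i\hat\psi_i\Big|^2
=8\pi^2\rho^2\int_p\frac{F^4}{p^2}\Big|\sum_ia_i\chi_ie^{-ipz_i}\Big|^2
\ge c\Big\|\sum_ia_i\chi_i\delta_{z_i}\Big\|_{H^{-7}}^2 ,
\]
where the last norm is a Sobolev norm. Take a smooth bump $\varphi$ of radius $\rho/2$ with $\varphi(0)=1$. Pair the distribution on the right with $\sum_{\rm isol}a_i\chi_i\varphi(x-z_i)$. The bumps are disjoint and contain no other centers, so the right side is at least $c_\rho\sum_{\rm isol}|a_i|^2$.

Apply this to the eigenvectors of $m(m^2-T^2)^{-1}$. The Mecke formula and the Cauchy--Schwarz inequality then give
\[
B\ge\frac{c_\rho}V\Big\langle\sum_{\rm isol}\mathcal G_{ii}\Big\rangle
=c_\rho n\Big\langle\frac{\mathbf 1_{\rm isol}}{m+R}\Big\rangle
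\ge c_\rho n\,\frac{\Prob({\rm isol})^2}{m+\kappa B}.
\]
Finally, $\Prob({\rm isol})\ge e^{-\pi^2n\rho^4/2}$.
\end{proof}

\subsection{Starting from the lattice: cooling}

From now on, $C$ denotes constants that depend only on $N$. We shall use the Combes--Thomas estimate \cite{AM}: there is $\nu>0$ such that, for every gauge field,
\begin{equation}\label{ct}
d=\operatorname{dist}(z,\operatorname{spec}H)\ge\tfrac15\quad\Longrightarrow\quad\|G_z(x,y)\|\le\frac2d\,e^{-\nu|x-y|}.
\end{equation}

Cooling was the numerical tool of \cite{CGHN}. We need an exact version that removes all rough spots and changes nothing far from them. The cell-by-cell construction is in the spirit of L\"uscher's \cite{Lu}.

Tile the torus with closed blocks of side $\ell$. Call a block {\it good} if all its plaquettes satisfy $\|1-U_p\|\le1/(3\ell^2)$. Let $E$ be the set of links that lie in no good block.

\begin{lemma}\label{cool}
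For a suitable $\ell=\ell(N)$, every field $U$ can be changed on $E$ alone into a field $U^c$ with $H(U^c)^2\ge\frac12$.
\end{lemma}

\begin{proof}
We use the Lipschitz extension theorem \cite{LS}. Let $Y$ be a compact connected Riemannian manifold with $\pi_1=\pi_2=0$, such as $SU(N)$. Then a Lipschitz map from any subset of $\mathbb R^3$ into $Y$ extends to $\mathbb R^3$, and its Lipschitz constant grows by at most a fixed factor.

Call a field $K$-{\it tame} on a set of links if, in some gauge, all these links are within $K/\ell$ of $1$. A good block is $1$-tame, because in axial gauge each link is a product of at most $3\ell$ conjugated plaquettes.

We construct $U^c$ on the $k$-dimensional cells of the tiling for $k=1,\dots,4$. Each $k$-cell will be $K_k$-tame, with $K_k$ independent of $\ell$. On $1$-cells, and on all cells of good blocks, we keep $U$.

Consider any other $k$-cell. Its faces $f_1,\dots,f_{2k}$ are already $K_{k-1}$-tame, in gauges $g_1,\dots,g_{2k}$. Suppose a gauge $g$ makes $f_1\cup\dots\cup f_{j-1}$ $K$-tame. The intersection $Z$ of this set with $f_j$ is a union of facets of $f_j$. Along each link of $Z$, the transition function $\phi=gg_j^{-1}$ changes by at most $(K+K_{k-1})/\ell$.

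Two sites of $Z$ are either joined inside $Z$ by a shortest lattice path, or lie on opposite facets at distance at least $\ell$. So $\phi$ has Lipschitz constant at most $C(K+K_{k-1}+1)/\ell$. Since $\dim f_j\le3$, we can extend $\phi$ to $f_j$ with a bound of the same form. Put $g=\phi g_j$ on $f_j$. This makes $f_1\cup\dots\cup f_j$ tame, with a larger constant that is still independent of $\ell$.

After $2k$ steps the whole boundary of the cell is $K_k$-tame. In that gauge, set all remaining links of the cell equal to $1$. They belong to no other $k$-cell, so the induction is complete.

Every plaquette of $U^c$ is within $4K_4/\ell$ of $1$. Choose $\ell\ge240K_4$ and use (\ref{hjl}).
\end{proof}

We fix this $\ell$, and take $\ell_0$ to be a large even multiple of it. Next we show that cooling is rarely needed, and that it seldom changes the determinant much. For a set $X$ of links, put
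\[
Y_X=\frac{\sup_{U_X}|\det(H-z)|}{|\det(H-z)|},
\]
where the supremum is over the links in $X$ with the other links fixed.

\begin{lemma}\label{rare}
There are $a,\alpha>0$ such that, for large $\beta$, all $|\operatorname{Re}z|\le\frac12$ and all sets $X$,
\[
\Prob(X\subset E)\le e^{-a\beta|X|},\qquad \av{Y_X^\alpha}\le(Ce^{12\beta})^{|X|}.
\]
Moreover, for every $\delta>0$, $\Prob(\|1-U_p\|>\delta)\to0$ as $\beta\to\infty$, uniformly in the volume.
\end{lemma}

\begin{proof}
Call a unit hypercube rough if one of its plaquettes has $\|1-U_p\|>\delta$. The measure is reflection positive in planes through sites. The chessboard estimate \cite{FILS} then bounds the probability that $k$ given hypercubes are rough by $\Prob(\text{all are rough})^{k/V}$.

If all are rough, at least $V/4$ plaquettes have action at least $\delta^2/(2N)$. Restricting all links to $\|U-1\|\le\beta^{-1/2}$ shows that the partition function is at least $(C\beta^{2(N^2-1)})^{-V}$. So $k$ given hypercubes are rough with probability at most
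\[
\big(C\beta^{2(N^2-1)}e^{-\beta\delta^2/8N}\big)^k .
\]
This proves the last claim.

If $X\subset E$, then all blocks containing links of $X$ are bad, and there are at least $|X|/[4(\ell+1)^4]$ of them. Each contains a rough hypercube with $\delta=1/(3\ell^2)$, which can be chosen in $\ell^4$ ways. This proves the first claim.

For the second claim, let $P$ be a nonzero polynomial of degree at most $d$ with roots $\zeta_j$. On the unit circle,
\[
\frac{\sup|P|}{|P(\zeta)|}\le\prod_j\frac{1+|\zeta_j|}{|\zeta-\zeta_j|}.
\]
The square root of each factor has a bounded integral. By H\"older's inequality, $(\sup|P|/|P|)^{\alpha}$ has a bounded integral for $\alpha=1/(2d)$.

Now let $f$ be a trigonometric polynomial in $k$ angles, of bounded degree in each, with $|f|$ maximal at $\theta^*$. Then
\[
\frac{|f(\theta^*)|}{|f(\theta)|}=\prod_{j=1}^k\frac{|f(\theta_1,\dots,\theta_{j-1},\theta_j^*,\dots,\theta_k^*)|}{|f(\theta_1,\dots,\theta_j,\theta_{j+1}^*,\dots,\theta_k^*)|}.
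\]
Integrating over $\theta_k,\theta_{k-1},\dots,\theta_1$ in turn bounds the $\alpha$-th moment by $C^k$.

Parametrize each link of $X$ by generalized Euler angles. Its entries are then trigonometric polynomials, and Haar measure has a bounded density. A link enters only $8N$ rows of $H$, so $\det(H-z)$ has bounded degree in each angle. It is almost surely nonzero, since it is nonzero at $U=1$. Thus the Haar average of $Y_X^\alpha$ over the links of $X$ is at most $C^{|X|}$.

Finally, each link lies in six plaquettes. Given all other links, the density of the links in $X$ relative to Haar measure therefore lies in the interval
\begin{equation}\label{dens}
[\,e^{-12\beta|X|},\ e^{12\beta|X|}\,].
\end{equation}
The second claim follows.
\end{proof}

Polynomial bounds of this kind have been used before in place of a Wegner estimate \cite{Bo}. Here cooling supplies the comparison field that they require.

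\begin{proof}[Proof of Theorem \ref{loc}]
Let $H^c=H(U^c)$ and $G^c=(H^c-z)^{-1}$. By Lemma \ref{cool}, $G^c$ obeys (\ref{ct}).

{\it Expansion.} Write $H-H^c=\sum_{e\in E}h_e$, where $h_e$ is the change in the hopping terms on link $e$. Decompose each $h_e$ into $r=8N$ terms $|v_j\rangle\langle u_j|$, with bounded vectors supported on the ends of $e$. The index $j$ runs over $E\times[r]$. Add an index $0$, with unit vectors $u_0$ at $x$ and $v_0$ at $y$. Define
\[
J_{jk}=\langle u_j|G^c|v_k\rangle+\delta_{jk}\mathbf 1_{j\ne0},\qquad |J_{jk}|\le Ce^{-\nu d(j,k)} .
\]
Here $d$ is the distance between base sites. The index $0$ sits at $x$ as a row and at $y$ as a column.

For $X\subset E$, let $H_X=H-\sum_{e\in X}h_e$. This is the operator obtained by cooling only the links in $X$. Sylvester's identity and the Schur complement formula give
\[
\det J_{(E\setminus X)\times[r]}=\frac{\det(H_X-z)}{\det(H^c-z)},\qquad
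\langle u_0|G_z|v_0\rangle=\frac{\det J}{\det J_{E\times[r]}} .
\]
Expand $\det J$ in permutations. For each permutation, let $X$ be the smallest set of links for which $\{0\}\cup(X\times[r])$ is invariant. Call its restriction $\pi$ to this set {\it connected}. Summing over the permutations of the remaining indices gives
\begin{equation}\label{exp}
\langle u_0|G_z|v_0\rangle=\sum_{X\subset E}\frac{\det(H_X-z)}{\det(H-z)}\sum_{\pi\ {\rm connected}}\operatorname{sgn}\pi\prod_jJ_{j\pi(j)} .
\end{equation}
The term $X=\emptyset$ is $\langle u_0|G^c|v_0\rangle$. In the other terms the ratio of determinants has modulus at most $Y_X$.

{\it Counting.} We claim that, for each $s>0$, the sum over all sets of $k$ lattice links satisfies
\begin{equation}\label{count}
\sum_{|X|=k}\ \sum_{\pi\ {\rm connected}}\ \prod_je^{-s\nu d(j,\pi(j))}\le C_s^{k+1}e^{-s\nu|x-y|/2}.
\end{equation}
The cycle through $0$ has length at least $|x-y|$, so half of the exponent yields the last factor.

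To sum the other half, keep a queue of indices, starting with $0$. At each step remove an index $j$ and record $\pi(j)$. If $\pi(j)$ belongs to a new link, append all $r$ indices of that link. By connectedness the process takes exactly $rk+1$ steps, and the record determines $(X,\pi)$. At each step, $\sum_{j'}e^{-s\nu d(j,j')/2}$ is bounded. This proves (\ref{count}).

{\it Averaging.} Choose $s=\min(\alpha/2,\,a\alpha/48)$ and $\mu=s\nu/2$. For $|X|=k$, Lemma \ref{rare} and H\"older's inequality give
\[
\av{\mathbf 1_{X\subset E}Y_X^s}\le e^{-a\beta k/2}(Ce^{12\beta})^{sk/\alpha}\le C^ke^{-a\beta k/4}.
\]
Use $(\sum t_i)^s\le\sum t_i^s$ in (\ref{exp}) and sum over $k\ge1$. For large $\beta$ we obtain
\begin{equation}\label{phi}
\|(G_z-G^c)(x,y)\|\le\Phi(x,y),\qquad \av{\Phi(x,y)^s}\le Ce^{-a\beta/4}e^{-\mu|x-y|},
\end{equation}
where $\Phi$ does not depend on the choice of $U^c$. This proves the first bound.

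For the second bound, take $x\ne y$ and use
\begin{equation}\label{sgn}
\epsilon=\frac1\pi\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}G_{i\eta}\,d\eta .
\end{equation}
For $|\eta|\le1$ we have $\|G_{i\eta}(x,y)\|\le|\eta|^{s-1}\|G_{i\eta}(x,y)\|^s$, whose average is integrable. For $|\eta|\ge1$, the identity $G_{i\eta}=(HG_{i\eta}-1)/(i\eta)$ and (\ref{ct}) give the bound $C\eta^{-2}e^{-\nu|x-y|}$.
\end{proof}

\subsection{Digging the tunnel}

Given a box $\Lambda_0$ around the origin, let $U'$ be obtained from $U$ by redrawing all links of $\Lambda_0$ independently from Haar measure.

\begin{lemma}\label{dig}
There are a box $\Lambda_0$ and $p_0>0$, depending only on $N$, such that $\Prob(Q'\ne Q)\ge p_0$ for all large $\beta$ and all allowed tori.
\end{lemma}

\begin{proof}
{\it A local formula for the change of charge.} Let $\Pi$ be the restriction to the sites of $\Lambda_0$. Write $H'=H+\Pi^\dagger A\Pi$ and $\Gamma=\Pi H^{-1}\Pi^\dagger$, and consider
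\[
\mathcal B=\begin{pmatrix}H&\Pi^\dagger&0\\ \Pi&0&-1\\0&-1&A\end{pmatrix},\qquad
\mathcal N(\Gamma,A)=\begin{pmatrix}-\Gamma&-1\\-1&A\end{pmatrix}.
\]
The Schur complement of $H$ in $\mathcal B$ is $\mathcal N$. The lower $2\times2$ block of $\mathcal B$ is invertible for every $A$, has signature zero, and has Schur complement $H'$. Signatures add under Schur complementation, so
\begin{equation}\label{sig}
Q'-Q=-\tfrac12\sig\mathcal N(\Gamma,A).
\end{equation}
Also, $\mathcal N^{-1}$ is a block of $\mathcal B^{-1}$. Its norm is therefore bounded in terms of $\|H'^{-1}\|$ and $\|A\|\le16$ alone.

{\it A reference instanton.} Take a smooth connection of charge one on the unit torus that is trivial outside a small ball. Transcribe it to a lattice of side $L_I$. This gives a field $U^I$ equal to $1$ outside a box $\Lambda_0$ of side at most $L_I/2$, with plaquettes $1+O(L_I^{-2})$.

Adams proved that, on sufficiently fine lattices, the overlap index of the transcript of a smooth connection equals the continuum charge \cite{Ad}. Thus $|Q(U^I)|=1$, while $Q(1)=0$.

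Apply (\ref{sig}) to the pair $(1,U^I)$, and call its perturbation $A_I$. The matrix $\mathcal N$ has signature $\pm2$. By (\ref{hjl}), its inverse is bounded independently of $L_I$. By (\ref{ct}) and the method of images, $\Gamma$ differs from its free infinite-volume value $\Gamma_\infty$ by a norm that tends to zero as $L_I\to\infty$.

Fix $L_I$ so large that $\mathcal N(\Gamma_\infty,A_I)$ is also invertible with signature $\pm2$. This fixes $\Lambda_0$. There is then $\delta_0>0$ such that the signature is $\pm2$ whenever
\begin{equation}\label{tol}
\|\Gamma-\Gamma_\infty\|\le\delta_0,\qquad\|A-A_I\|\le\delta_0 .
\end{equation}

{\it A typical background.} Suppose all plaquettes in the cube of radius $r_0+2\ell$ are within $\delta\le1/(3\ell^2)$ of $1$. Then $U^c=U$ in the cube of radius $r_0$, and in axial gauge its links there are within $Cr_0\delta$ of $1$.

Compare $H^c$ with the free operator on this cube by the resolvent identity. The bulk term is $O(r_0\delta)$. The boundary term is exponentially small by (\ref{ct}). Hence
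\[
\|\Pi(H^c)^{-1}\Pi^\dagger-\Gamma_\infty\|\le C(r_0\delta+e^{-\nu r_0/2}).
\]
Choose $r_0$ large and then $\delta$ small. Take $\ell_0$ large enough for these cubes to fit in the torus.

By Lemma \ref{rare}, the plaquette condition holds with probability tending to one as $\beta\to\infty$. By (\ref{phi}) at $z=0$, the difference between $\Gamma$ and $\Pi(H^c)^{-1}\Pi^\dagger$ tends to zero in probability. Both statements are uniform in the volume.

So with probability at least $\frac12$ there is a gauge in which the first condition of (\ref{tol}) holds and the links of $\Lambda_0$ are as close to $1$ as we have chosen. In this gauge the redrawn links are still Haar distributed. With a fixed positive probability they lie close enough to $U^I$ for the second condition to hold. Then (\ref{sig}) gives $|Q'-Q|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lat}]
By (\ref{dens}), the law of $U'$ is at most $e^{C\beta}$ times the law of $U$. Thus Theorem \ref{loc} holds for $U'$ with an extra factor $e^{C\beta}$. Translation invariance also gives $\av{\tau_x'^{\,t}}\le e^{C\beta}\av{\tau_0^t}$.

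The resolvent identity gives
\[
\|(G'_{i\eta}-G_{i\eta})(x,y)\|\le\min\Big(\frac2{|\eta|},\ C\sum_{u,v\in\Lambda_0}\|G'_{i\eta}(x,u)\|\,\|G_{i\eta}(v,y)\|\Big).
\]
For $|\eta|\le1$, bound the minimum by the first entry to the power $1-s/2$ times the second to the power $s/2$. The Cauchy--Schwarz inequality and Theorem \ref{loc} then bound the average by
\[
e^{C\beta}|\eta|^{s/2-1}e^{-\mu(|x|+|y|)/2}.
\]
For $|\eta|\ge1$, (\ref{ct}) gives the bound $C\eta^{-2}e^{-\nu(|x|+|y|)}$. Integrating with (\ref{sgn}), we find
\begin{equation}\label{resp}
\av{\|(\epsilon'-\epsilon)(x,y)\|}\le e^{C\beta}e^{-\mu(|x|+|y|)/2}.
\end{equation}

Raise (\ref{key}) to the power $t/2$ and average. Lemma \ref{dig} and H\"older's inequality give
\[
p_0\le\sum_{x,y}\av{\|(\epsilon'-\epsilon)(x,y)\|^t}^{1/2}\,\av{\tau_x'^{\,t}}^{1/4}\av{\tau_y^t}^{1/4}
\le C_t\,e^{C\beta}\av{\tau_0^t}^{1/2}.
\]
The last step uses (\ref{resp}) and Jensen's inequality. Since $\tau_0^t\le\sigma_0^t+(Nm)^t$, the theorem follows. For $t=1$ the prefactor can be absorbed into $e^{-C\beta}$.
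\end{proof}

\section{Weighing and melting the condensate}

Which modes carry the condensate? The $|Q|$ zero modes demanded by the index theorem contribute $\av{|Q|}/(mV)$. We should check that this finite-volume term is not the source of our bounds. In the liquid it is $O(1/(m\sqrt V))$. On the lattice it disappears too, by a version of the familiar reflection argument for the topological density \cite{Se}.

\begin{lemma}
For $\beta\ge\beta_0$, $\av{|Q|}/V\to0$ as the longest side $L$ of the torus tends to infinity.
\end{lemma}

\begin{proof}
For $\eta>0$, Theorem \ref{loc} gives
\[
\frac1V\av{\Tr\mathbf 1_{|H|\le\eta}}\le2\eta\,\av{\operatorname{Im}\tr G_{i\eta}(0,0)}\le C\av{(\eta\|G_{i\eta}(0,0)\|)^s}\le C\eta^s .
\]
So there is an odd polynomial $P$, independent of the volume, for which $\av{|\Tr(\epsilon-P(H))|}/V$ is as small as we wish.

Let $q_u$ be the sum of $\tr P(H)(x,x)$ over the slice $x_1=u$, taken across the longest direction. A reflection of $x_1$ sends $H$ to an operator unitarily equivalent to $-H$, so $q_u$ is odd under it. If $u-v$ is even and the slices are more than $2\deg P$ apart, reflection positivity gives $\av{q_uq_v}\le0$. Summing even and odd slices separately yields $\av{(\Tr P(H))^2}\le C_PV^2/L$.
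\end{proof}

The fractional moments in Theorem \ref{lat} say something about pions. The quantity $\|S(0,y)\|_2^2$ is the pion correlator in a given field. By (\ref{ward}),
\[
\sum_y\av{\|S(0,y)\|_2^{2t}}\ \ge\ c_te^{-C\beta}m^{-t}-N^t\qquad(0<t\le1).
\]
At $t=1$ the pion susceptibility diverges at least as $1/m$. Rare localized modes can cause such a divergence \cite{GS}, but in an Anderson insulator the sums with small $t$ stay bounded \cite{AM}. Here all of them diverge. At zero energy the quark therefore fails the localization criterion that its kernel $H$ satisfies.

Can the condensate be melted? Fix a time extent that is a multiple of $\ell_0$ and let the spatial volume grow. Borgs and Seiler proved that, for large $\beta$, the Polyakov loop has long-range order and static quarks are not confined \cite{BS}. Theorem \ref{lat} applies to the same measure. So {\it there are couplings at which confinement is provably absent and the quenched condensate is provably present}. This is the phenomenon seen numerically in \cite{EHKN}, although our average includes all center sectors. It confirms, for the condensate, the thesis of \cite{Sh} that tunneling needs no help from confinement.

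The argument has three limits.
\begin{itemize}
\item It is quenched. In the liquid, $N_f$ sea quarks weight an added pseudoparticle by $(m+R)^{N_f}$, and the Mecke step no longer gives (\ref{gap}). Some such failure is expected, since sea quarks are thought to restore chiral symmetry by pairing instantons into molecules \cite{Sh}.
\item The bound $e^{-C\beta}$ has the form of a non-perturbative scale, but our instanton has a fixed size in lattice units and $C$ is far from the value given by asymptotic scaling. We make no claim about the continuum limit. The bounds are also one-sided, and allow the divergence of the quenched condensate suggested in \cite{ST}.
\item We have not proved a pion pole or a bound nucleon. Those parts of \cite{Sh} still rest on simulations and on approximate bound-state equations.
\end{itemize}

To summarize: in a quenched vacuum one can always add a tunnel, and the index can change only if the local condensate is not small. This forces a condensate both in the random instanton liquid and in weakly coupled lattice gauge theory, with no mean-field approximation and no assumption of confinement.

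\end{document}
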